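\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\state}{{\sf X}}
\newcommand{\clB}{{\cal B}}
\newcommand{\clS}{{\cal S}}
\newcommand{\ind}{{\mathbb I}}
\newcommand{\Co}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Lyapunov Functions and the $L_2$ Spectral Gap\\
of Non-Reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontoyiannis and Meyn proved that, for a $\psi$-irreducible, aperiodic
Markov chain with a spectral gap in $L_2$, every $h\in L_2$ is dominated by
an integrable Lyapunov function $V_h$, and that a geometrically ergodic
chain need not have such a gap. We give short, elementary proofs of both
theorems. The function $V_h$ is obtained by summing a geometrically
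convergent series in $L_2$, with no use of hitting times, regular sets,
Kendall sets or ergodic theorems. The construction also gives more: $V_h$
belongs to $L_2$, and its drift constant may be any number smaller than the
gap. In this stronger form the conclusion is equivalent to the existence of
a gap. The counterexample is a renewal chain on the nonnegative integers,
and one telescoping sum shows that its spectrum contains the unit circle.
\end{abstract}

\section{Introduction and Main Results}

Exponential convergence of a Markov chain is usually established either
through a spectral gap in $L_2$ or through a Lyapunov function. The two
theorems of Kontoyiannis and Meyn \cite[Theorems~1.3 and~1.4]{KM} describe
how these approaches are related when the chain is not reversible: a gap
produces a large supply of Lyapunov functions, while a Lyapunov function
does not produce a gap. The purpose of this note is to prove both theorems
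almost directly from the definitions.

The setting is that of \cite{KM}. Let $P$ be the transition kernel of a
discrete-time chain on a space $\state$ with a countably generated
$\sigma$-algebra $\clB$, and let $\pi$ be an invariant probability measure.
We write $PF(x)=\int P(x,dy)F(y)$, $\pi(F)=\int F\,d\pi$, and
$L_2=L_2(\pi)$. The chain is always taken to be {\em $\psi$-irreducible and
aperiodic}: for a maximal irreducibility measure $\psi$,
\begin{equation}
x\in\state,\quad \psi(A)>0
\quad\Longrightarrow\quad
P^n(x,A)>0\ \mbox{ for all large $n$}.
\label{e:irr}
\end{equation}

\subsection{Geometric ergodicity}

Call $C\in\clB$ {\em small} when, for some $n\geq1$, some $\epsilon>0$ and
some probability measure $\nu$,
\begin{equation}
P^n(x,\cdot)\geq\epsilon\,\nu(\cdot),\qquad x\in C.
\label{e:small}
\end{equation}
The chain is {\em geometrically ergodic with Lyapunov function $V$} if the
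measurable function $V:\state\to[1,\infty]$ is not identically infinite and
satisfies the drift condition of \cite{MT},
\begin{equation}
PV(x)\leq(1-\delta)V(x)+b\,\ind_C(x),\qquad x\in\state,
\tag{V4}
\end{equation}
with $C$ small, $\delta\in(0,1)$ and $b<\infty$. The space $L_\infty^V$
consists of the measurable functions $F:\state\to\Co$ for which $|F|/V$ is
bounded. Many equivalent forms of geometric ergodicity are collected in
\cite{GLR}. For reversible chains, one of them is the existence of a
spectral gap in $L_2$ \cite{RR,RT}. Reversibility is not assumed below.

\subsection{Spectral theory}

Our first statement contains Theorem~1.3 of \cite{KM}, which asserts the
existence of a $\pi$-integrable Lyapunov function $V_h$ with
$h\in L_\infty^{V_h}$. The spectral gap and its size $\delta_2$ are defined
in Section~\ref{s:spectra}.

\begin{theorem}
\label{t:drift}
Let a $\psi$-irreducible, aperiodic chain have a spectral gap in $L_2$.
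Then $\delta_2>0$, and for every $h\in L_2$ and every
$\delta\in(0,\delta_2)$ there is a function $V_h\in L_2$ that satisfies
{\rm (V4)} with this $\delta$, and such that $V_h\geq1+|h|$ everywhere. In
particular, the chain is geometrically ergodic with Lyapunov function
$V_h$, $\pi(V_h)<\infty$, and $h\in L_\infty^{V_h}$.
\end{theorem}

The proof in \cite{KM} first obtains geometric ergodicity from
\cite{RR,RT}. It then covers the space by $h^2$-regular sets and by Kendall
sets, finds a set of both kinds, and defines $V_h$ as an exponentially
weighted expected sum up to the hitting time of that set. Six theorems from
Chapters 11, 14 and~15 of \cite{MT} are used along the way. For diffusions,
Lyapunov functions have been derived from Poincar\'e inequalities and from
$L_2$ hypocoercivity in \cite{CGZ,Mon}.

The proof given here rests on the trivial inequality
\[
P^mf\leq|P^mf-\pi(f)|+\pi(f),\qquad f\geq0 .
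\]
For large $m$, the first term on the right is a nonnegative function that
is much smaller than $f$ in $L_2$, and the second is a constant. We apply
the inequality again to the first term, continue indefinitely, and add up.
Building a majorant by summing the iterates of a sublinear operator is a
device from harmonic analysis, known as Rubio de Francia's algorithm; see
\cite{CMP}. The passage from a drift inequality for $P^m$ to one for $P$ is
also standard; cf.\ \cite[Chapter~16]{MT}. The only result we need from
Markov chain theory is the existence of one small set of positive measure.

The second statement contains Theorem~1.4 of \cite{KM}.

\begin{theorem}
\label{t:example}
There is an irreducible, aperiodic, geometrically ergodic chain on
$\{0,1,2,\ldots\}$ whose $L_2$ spectrum contains the whole unit circle. In
particular, it has no spectral gap in $L_2$.
\end{theorem}

In \cite{KM} the absence of a gap is deduced from the counterexamples to
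the central limit theorem of H\"aggstr\"om \cite{Hag} and Bradley
\cite{Bra}. Direct arguments have been found since. W\"ubker and Kabluchko
\cite{WK} treat a version of H\"aggstr\"om's chain, whose states are pairs
of integers, through the isoperimetric constants of $P^{*n}P^n$; see also
\cite{SW}, and the recent analyses of versions of that chain by Lamperski
\cite{Lam} and by Mak and Hobert \cite{MH}. The mechanism in our example,
arbitrarily long stretches of deterministic motion, is taken from this
line of work, and the gain in simplicity is more modest than for
Theorem~\ref{t:drift}. We realize the mechanism in the ordinary forward
recurrence time chain, and test it on the usual approximate eigenvectors of
a shift. This contradicts the definition of a gap at once, so that no
adjoint, spectral criterion or preliminary lemma is required.

\subsection{Square-integrable Lyapunov functions}

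The argument of \cite{KM} for the existence of $V_h$ uses the gap only to
obtain geometric ergodicity. Ours uses it in an essential way. This cannot
be avoided if $V_h$ is to lie in $L_2$, because Theorem~\ref{t:drift} has
the following converse, which plays no role in the proofs of the theorems.

\begin{proposition}
\label{t:converse}
Suppose that, for every $h\in L_2$, a $\psi$-irreducible, aperiodic chain
has a Lyapunov function $V\in L_2$ with $h\in L_\infty^V$. Then it has a
spectral gap in $L_2$.
\end{proposition}

Section~\ref{s:spectra} gives the spectral definitions and proves two
standard facts. The three results above are proved in
Section~\ref{s:proofs}.

\section{Spectra and Small Sets}
\label{s:spectra}

We write $\|\cdot\|_2$ both for the norm of $L_2$ and for the induced
operator norm. By Jensen's inequality and invariance, $\|P\|_2\leq1$. Let
$\clS_2$ be the spectrum of $P$ on $L_2$. As in \cite{KM}, the chain has a
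{\em spectral gap in $L_2$} if, for some $\epsilon_0>0$, the points of
$\clS_2$ with $|z|\geq1-\epsilon_0$ are finite in number, and each is a
pole of the resolvent of finite multiplicity. The size of the gap is
\[
\delta_2=1-\sup\{|z|:z\in\clS_2,\ z\neq1\},
\]
with $\sup\emptyset=0$. Let $\Pi F=\pi(F)$ be the orthogonal projection
onto the constants, and let $P_0$ be the restriction of $P$ to the
functions of mean zero. Then $P$ is the orthogonal direct sum of the
identity on the constants and $P_0$, so that
\begin{equation}
\clS_2=\{1\}\cup\operatorname{spec}(P_0),
\qquad
\|P^n-\Pi\|_2=\|P_0^n\|_2 .
\label{e:split}
\end{equation}

We use the classical existence theorem for small sets
\cite[Theorem~5.2.2]{MT}: {\em a $\psi$-irreducible chain on a countably
generated space has a small set $D$ with $\psi(D)>0$.}

\begin{lemma}
\label{t:large}
There are small sets with $\pi$-measure arbitrarily close to one.
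\end{lemma}

\begin{proof}
Take $D$ as above, with $P^l(y,\cdot)\geq\epsilon\nu$ for $y\in D$. For
$n\geq1$ and $\eta>0$ the set $\{x:P^n(x,D)\geq\eta\}$ is small, since
$P^{n+l}(x,\cdot)\geq\eta\epsilon\nu$ there. By \eqref{e:irr}, its
$\pi$-measure is as close to one as we wish if we choose first $n$ large
and then $\eta$ small.
\end{proof}

The conclusion of the next lemma is often taken as the definition of a
spectral gap. We derive it from the definition above; compare
\cite[Lemma~2.1]{KM}.

\begin{lemma}
\label{t:radius}
If the chain has a spectral gap in $L_2$, then
$\lim_n\|P^n-\Pi\|_2^{1/n}=1-\delta_2<1$.
\end{lemma}

\begin{proof}
By \eqref{e:split} and the spectral radius formula, it suffices to show
that the compact set $\operatorname{spec}(P_0)$ has no point $z$ with
$|z|=1$. Such a point would be a pole of the resolvent of $P_0$, and hence
an eigenvalue: $Pf=zf$ for some nonzero $f\in L_2$ with $\pi(f)=0$. For any
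small set $C$, with $n,\epsilon,\nu$ as in \eqref{e:small},
\begin{align*}
0=\|f\|_2^2-\|P^nf\|_2^2
&=\int\pi(dx)\int P^n(x,dy)\,|f(y)-P^nf(x)|^2\\
&\geq\epsilon\int_C\pi(dx)\int\nu(dy)\,|f(y)-z^nf(x)|^2 .
\end{align*}
Thus $f$ is $\pi$-a.e.\ constant on every small set. By
Lemma~\ref{t:large} it is $\pi$-a.e.\ constant on $\state$, and so $f=0$,
a contradiction.
\end{proof}

\section{Proofs}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:drift}]
Lemma~\ref{t:radius} gives $\delta_2>0$. Put $r=1/(1-\delta)$. Since
$r(1-\delta_2)<1$, the same lemma provides $m\geq1$ with
$r^m\|P^m-\Pi\|_2\leq\frac12$. Set $b=2r^m(\|h\|_2+2)$, and use
Lemma~\ref{t:large} to choose a small set $C$ with $\pi(C^c)\leq b^{-2}$.
Define functions $f_j:\state\to[0,\infty]$ by
\[
f_0=1+|h|+b\,\ind_{C^c},
\qquad
f_{j+1}=r^m\,|P^mf_j-\pi(f_j)|,\quad j\geq0 .
\]
By induction, $\|f_j\|_2\leq2^{-j}(\|h\|_2+2)$. In particular each
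$\pi(f_j)$ is finite, so the recursion makes sense at every point of
$\state$. Let
\[
W=\sum_{j=0}^\infty f_j,
\qquad
V_h=\sum_{k=0}^{m-1}r^kP^kW .
\]
Then $r^m\pi(W)\leq r^m\|W\|_2\leq b$. Hence $V_h\in L_2$, and clearly
$V_h\geq f_0\geq1+|h|$.

To verify (V4), sum the pointwise inequalities
$r^mP^mf_j\leq f_{j+1}+r^m\pi(f_j)$ over $j\geq0$ and add $f_0$ to both
sides. This gives
\[
f_0+r^mP^mW\leq W+b .
\]
Adding $\sum_{k=1}^{m-1}r^kP^kW$ to both sides, we obtain
\[
f_0+rPV_h\leq V_h+b .
\]
Only nonnegative terms have been added, so this holds at every point of
$\state$. Since $f_0\geq b\,\ind_{C^c}$, it follows that
$rPV_h\leq V_h+b\,\ind_C$, and dividing by $r>1$ gives (V4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $p$ be the probability distribution on $\{0,1,2,\ldots\}$ with
$p(x)=c\,3^{-x}$ if $x\in\{0,1,4,9,\ldots\}$ is a square, and $p(x)=0$
otherwise; here $c=p(0)\leq1$. The chain counts down to zero and then
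restarts according to $p$:
\[
P(x,x-1)=1\quad(x\geq1),\qquad P(0,x)=p(x)\quad(x\geq0).
\]
From any state it can descend to $0$, wait there for any number of steps,
jump to a square $\geq y$ and descend to $y$. So \eqref{e:irr} holds with
$\psi$ the counting measure. The singleton $\{0\}$ is small, and $V(x)=2^x$
satisfies $PV\leq\frac12V+3\,\ind_{\{0\}}$, so the chain is geometrically
ergodic. The invariance equations read
\[
\pi(x)=\pi(x+1)+\pi(0)p(x),\qquad x\geq0,
\]
and they are solved by normalizing the positive, summable sequence
$\sum_{y\geq x}p(y)$.

If $x$ is not a square, then $P\ind_{\{x\}}=\ind_{\{x+1\}}$ and
$\pi(x)=\pi(x+1)$. This applies to $x=n^2+1,\ldots,n^2+n$, for every
$n\geq1$. Given $z\in\Co$ with $|z|=1$, the function
$F_n=\sum_{j=1}^nz^{-j}\ind_{\{n^2+j\}}$ therefore satisfies
\[
PF_n-zF_n=z^{-n}\ind_{\{n^2+n+1\}}-\ind_{\{n^2+1\}},
\qquad\mbox{so that}\qquad
\frac{\|PF_n-zF_n\|_2^2}{\|F_n\|_2^2}=\frac2n .
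\]
As $n$ is arbitrary, $zI-P$ has no bounded inverse. Thus $\clS_2$ contains
the unit circle, whereas a spectral gap would allow it only finitely many
points there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:converse}]
Here we use the geometric ergodic theorem \cite[Theorem~15.0.1]{MT}: if a
$\psi$-irreducible, aperiodic chain satisfies (V4), then there are
$B<\infty$ and $\rho<1$ such that $|P^nF(x)-\pi(F)|\leq B\rho^nV(x)$ for
all $n\geq1$, whenever $|F|\leq V$ and $V(x)<\infty$. Under the hypothesis
of the proposition, this gives $\sup_n n\|(P^n-\Pi)h\|_2<\infty$ for each
$h\in L_2$. By the uniform boundedness principle and \eqref{e:split},
$\|P_0^n\|_2=O(1/n)$, so $P_0$ has spectral radius less than one. The only
point of $\clS_2$ near the unit circle is then the simple pole at $z=1$,
whose residue $\Pi$ has rank one.
\end{proof}

\end{document}
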